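\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathrm i}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\sX}{\mathsf X}

\begin{document}

\title[Kac--Wakimoto hierarchies for resolutions of type $D$ and $E$]{Kac--Wakimoto hierarchies for the Gromov--Witten theory of resolutions of type $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

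\begin{abstract}
Let $S$ be the minimal resolution of a du Val singularity of type $D$ or $E$. We prove that the all-genus descendent potential of $S\times\C$, equivariant for the one-dimensional torus that preserves the volume form, is a tau function of the homogeneous Kac--Wakimoto hierarchy of the same type. The discrete times are shifts by the exceptional divisors, and the continuous times are generating series of descendents evaluated at negative integers. In particular, the full descendent potential satisfies explicit bilinear difference equations, with $4$, $5$, $6$ and $8$ terms in types $D_n$, $E_6$, $E_7$ and $E_8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A recollection on descendent potentials and hierarchies}
The descendent potential of a point solves the KdV hierarchy, by the Witten--Kontsevich theorem. That of $\PP^1$ solves the Toda hierarchy \cite{OP}. It is a long-standing problem to describe the corresponding hierarchy for other targets by explicit equations; see \cite[\S1.1]{Bri}.

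Kac and Wakimoto \cite{KW} attached a hierarchy of Hirota equations to each realization of the basic representation of a simply laced affine algebra. The principal realization governs the simple singularities \cite{GM,FGM}, and another one governs the Fano orbifold lines \cite{MST}. This paper concerns the homogeneous realization, that of Frenkel and Kac \cite{FK}.

\subsection{Toric Calabi--Yau threefolds}
For a toric Calabi--Yau threefold, open string amplitudes summed over fermion fluxes were predicted in \cite{ADKMV} to solve the multi-component KP hierarchy. Results in this direction include \cite{Tak} for chains of rational curves, \cite{WYZ1} for the vertex, \cite{WYZ2} for local surfaces and \cite{Flux} for orbifolds. For descendents, Brini \cite{Bri} and Brini, Carlet, Romano and Rossi \cite{BCRR} proposed reductions of the 2D Toda hierarchy for chains of curves, and verified the proposal up to genus one. Resolutions of type $A$ belong to this toric family.

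\subsection{Resolutions of type $D$ and $E$}
Let $S$ be the minimal resolution of a singularity of type $D$ or $E$, and let $X=S\times\C$. This threefold is not toric. Its quantum cohomology was computed by Bryan and Gholampour \cite{BG}, and the reduced theory of $S$ was studied in all genera by Maulik \cite{Mau}. A genus zero mirror theorem is proved in \cite{BMS}, and topological recursion in the binary dihedral case is the subject of \cite{FLM}. To our knowledge, no Hirota equations were known for the descendent potential of $X$.

Our main result, theorem~\ref{thm:main}, gives such equations in all genera and with all descendents switched on: the potential is a tau function of the homogeneous Kac--Wakimoto hierarchy. Here is one of the equations in type $D_4$. Let $\alpha_c$ be the central simple root and $\alpha_1,\alpha_2,\alpha_3$ the others. Write $Z[\beta]$ for the total descendent potential with the primary variable shifted by $\I\hbar$ times the divisor class of $\beta$. Then
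\begin{multline}\label{eq:D4}
Z[\alpha_1+\alpha_2]\,Z[0]=Z[\alpha_1]\,Z[\alpha_2]+Q_c\,Z[-\alpha_c]\,Z[\alpha_c+\alpha_1+\alpha_2]\\
-Q_cQ_3^2\,Z[-\alpha_c-\alpha_3]\,Z[\alpha_c+\alpha_1+\alpha_2+\alpha_3].
\end{multline}

\subsection{The method}
We adapt the idea by which Kramer, Lewa\'nski, Popolitov and Shadrin \cite{KLPS} proved quasi-polynomiality of $r$-spin Hurwitz numbers, which in turn goes back to \cite{OP}. Once an explicit prefactor is removed, a correlator of the bosonic operator of index $k$ is a rational function of $k$. Its poles are simple and lie at negative indices, and each residue is again a correlator.

We use both parts of this idea. Rationality extends bilinear identities from integer indices to all descendents. The residues identify the flows, because the torus of $X$ is so small that the indices we need fall on the poles. The outcome is that each arm of the Dynkin diagram gives an element of a loop group $\widehat{SL}_{a}$, and the central curve gives an element of $\widehat{SL}_2$. Virtual localization then turns out to be the product of these elements in the loop group of type $D$ or $E$.

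\subsection{Organization of the paper}
Section~\ref{sec:vo} recalls lattice Fock spaces and their bilinear equations. Section~\ref{sec:wind} introduces winding insertions, proves a bilinear identity for toric chains, and computes the residues. Section~\ref{sec:int} states and proves the main theorem. Section~\ref{sec:low} writes out the lowest equations.

\section{Vertex operator formalism}\label{sec:vo}

We refer to \cite{FK,KW} and \cite[Ch.~14]{Kac} for this material.

\begin{definition}
Let $M$ be a positive definite integral lattice, $\h=M\otimes\C$, and let $\varepsilon\colon M\times M\to\{\pm1\}$ be bimultiplicative. The operators $h(k)$, $h\in\h$, satisfy $[h(k),h'(l)]=k(h,h')\delta_{k+l,0}$. The space $V_M$ is generated by the $h(-k)$, $k>0$, from vectors $e^\beta$, $\beta\in M$, of degree $(\beta,\beta)/2$. We write $\overline V_M$ for its completion by degree. For $p=(p_1,p_2,\dots)$ with $p_k\in\h$, put
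\[
|\beta;p\rangle=\exp\Big(\sum_{k\ge1} \frac{p_k(-k)}k\Big)e^\beta .
\]
Define $\langle\beta;\bar p|$ dually, so that $\langle\beta;\bar p|\beta;p\rangle=\exp\sum_k(\bar p_k,p_k)/k$. Let $\gamma[\lambda]$ denote the sequence $(\lambda^k\gamma)_{k\geq1}$. The vertex operators act by
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_\gamma(\lambda)|\beta;p\rangle&=\varepsilon(\gamma,\beta)\,\lambda^{(\gamma,\beta)}e^{-\sum(\gamma,p_k)\lambda^{-k}/k}\,|\beta+\gamma;p+\gamma[\lambda]\rangle,\\
\langle\beta+\gamma;\bar p|\Gamma_\gamma(\lambda)&=\varepsilon(\gamma,\beta)\,\lambda^{(\gamma,\beta)}e^{\sum(\gamma,\bar p_k)\lambda^{k}/k}\,\langle\beta;\bar p-\gamma[\lambda^{-1}]|.
\end{aligned}
\end{equation}
We identify a linear form $\tau$ on $V_M$ with the series $\tau(\beta;p)=\tau(|\beta;p\rangle)$.
\end{definition}

Let $L$ be the root lattice of a simply laced Lie algebra $\mathfrak g$ with root system $\Delta$, and let $\varepsilon(\beta,\beta)=(-1)^{(\beta,\beta)/2}$. Then the $h(k)$ and the modes of $\Gamma_\gamma$, $\gamma\in\Delta$, make $V_L$ the basic representation of $\widehat{\mathfrak g}$.

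\begin{definition}
A form $\tau$ on $V_L$ is a \emph{tau function of the homogeneous Kac--Wakimoto hierarchy} if, for all $\beta,\beta'\in L$,
\begin{multline}\label{eq:KW}
\Big(\tfrac12|\beta-\beta'|^2+\sum_k k\,(p_k-p'_k,\partial_{p_k}-\partial_{p'_k})\Big)\tau(\beta;p)\,\tau(\beta';p')\\
+\sum_{\gamma\in\Delta}\varepsilon(\gamma,\beta-\beta')\,[\lambda^0]\,\lambda^{2-(\gamma,\beta-\beta')}e^{\sum(\gamma,p_k-p'_k)\lambda^{-k}/k}\\
\times\tau(\beta-\gamma;p-\gamma[\lambda])\,\tau(\beta'+\gamma;p'+\gamma[\lambda])=0 .
\end{multline}
\end{definition}

This says that $(\tau\otimes\tau)\mathsf K=0$, where $\mathsf K$ is the Casimir operator on $V_L\otimes V_L$. The operator $\mathsf K$ preserves the total degree, commutes with $\widehat{\mathfrak g}$, and is annihilated by $\langle0|\otimes\langle0|$. Multiplying $\tau$ by a character of $L$ does not affect \eqref{eq:KW}.

The second lattice we need is $\Z^a$, with $\varepsilon(n,m)=(-1)^{\sum_{b<c}n_bm_c}$. Here $\psi^b=\Gamma_{e_b}$ and $\psi^{*b}=\Gamma_{-e_b}$ are free fermions, and $\widehat{\mathfrak{gl}}_a$ acts. Put
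\[
\Theta(\lambda)=\sum_b\psi^{*b}(\lambda)\otimes\psi^b(\lambda).
\]
Let $\tau$ be supported in total charge zero. Take $n,n'\in\Z^a$ of total charges $1$ and $-1$, and put $\delta=n-n'$. Define
\[
\Omega_\ell^{(k)}=[z^0]\,z^{\delta_\ell-1+k}e^{\sum_m(p^\ell_m-p'^\ell_m)z^m/m}\,\tau(n-e_\ell;p-e_\ell[z^{-1}])\,\tau(n'+e_\ell;p'+e_\ell[z^{-1}])
\]
and $\Omega_\ell=\Omega_\ell^{(0)}$. With $\lambda=1/z$, the coefficient of $\lambda^{k-1}$ in $(\tau\otimes\tau)\Theta(\lambda)$ is $\sum_\ell(-1)^{\sum_{m>\ell}\delta_m}\Omega_\ell^{(k)}$. The case $k=0$ gives the \emph{multi-component KP equation}
\begin{equation}\label{eq:KP}
\sum_\ell(-1)^{\sum_{m>\ell}\delta_m}\,\Omega_\ell=0 .
\end{equation}
To \emph{rescale the component $\ell$ by $y$} means to substitute $p^\ell_m\mapsto y^mp^\ell_m$ and to multiply $\tau$ by $y^{n_\ell^2/2}$. Up to a factor common to all terms, this turns $y^k\Omega^{(k)}_\ell$ into $\Omega_\ell^{(k)}$ and leaves the other terms unchanged.

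The following lemma is a standard piece of Sato's theory (compare \cite{SW}). We include the proof.

\begin{lemma}\label{lem:Sato}
Work over a field of characteristic zero.
\begin{enumerate}
\item Let $\tau$ be a form on $V_{\Z^a}$ of total charge zero, with $\tau(e^0)\ne0$ and $(\tau\otimes\tau)\Theta(\lambda)=O(\lambda^{-2})$. Then $\tau$ is a multiple of $\langle0|e^{\sX}$ for some $\sX\in\lambda\,\mathfrak{gl}_a[[\lambda]]$.
\item Let $G\colon V_{\Z^a}\to\overline V_{\Z^a}$ preserve the total charge. Suppose that $\langle0|G|0\rangle\neq0$ and that $G\otimes G$ commutes with $\Theta(\lambda)$. Then $G$ is a multiple of $e^{\sX_-}h\,e^{\sX_+}$ for some $h\in GL_a$ and $\sX_\pm\in\lambda^{\pm1}\mathfrak{gl}_a[[\lambda^{\pm1}]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the vacuum values to $1$. Write $\psi$ for the column vector $(\psi^b(\lambda))_b$.

(1) Put $\mathsf M_{cb}=\lambda\,\tau(\psi^{*b}(\lambda)e^{e_c})$, so that $\mathsf M=1+O(\lambda)$. The hypothesis, applied to $e^{e_c}\otimes v$, gives $\tau(\mathsf M\psi\, v)=O(\lambda^{-1})$. Choose $\sX$ with $e^{-\sX}\psi e^{\sX}=\mathsf M\psi$. Then $\tau e^{-\sX}$ vanishes on the image of every creation mode of $\psi$. As it has charge zero, it is a multiple of $\langle0|$.

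(2) Put $\mathsf M^0_{cb}=\langle-e_c|G\psi^{*b}(\lambda)|0\rangle$ and $\mathsf M^\infty_{cb}=\langle-e_c|\psi^{*b}(\lambda)G|0\rangle$. Then $\mathsf M^0$ is a power series in $\lambda$, and $\mathsf M^\infty=1+O(\lambda^{-1})$. The hypothesis gives
\[
\mathsf M^0\,G\psi=\mathsf M^\infty\,\psi G.
\]
Take the matrix element between $\langle e_d|$ and $|0\rangle$. The left side is a power series in $\lambda$ and the right side is $1+O(\lambda^{-1})$, so both equal $1$. Hence $\mathsf M^0$ is invertible.

Choose $g_0=he^{\sX_+}$ and $g_\infty=e^{\sX_-}$ with $g_0^{-1}\psi g_0=\mathsf M^0\psi$ and $g_\infty\psi g_\infty^{-1}=\mathsf M^\infty\psi$. Then $G'=g_\infty^{-1}Gg_0^{-1}$ commutes with all modes of $\psi$. The vector $e^{(-m,\dots,-m)}$ is determined up to scale by its total charge and by the modes of $\psi$ that kill it, so it is an eigenvector of $G'$. Any finite set of vectors is obtained from one such vector by applying modes of $\psi$. Therefore $G'$ is a scalar.
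\end{proof}

\section{Winding insertions}\label{sec:wind}

\subsection{Potentials}
Let $W$ be a smooth quasi-projective threefold with a torus action whose fixed locus is compact. We write $\langle\cdots\rangle_{g,d}$ for its connected equivariant invariants. In genus and degree zero we use the conventions
\begin{equation}\label{eq:unstable}
\Big\langle\frac{\gamma}{1-z\psi}\Big\rangle=\frac1{z^2}\int_W\gamma,\qquad
\Big\langle\frac{\gamma}{1-z\psi},\frac{\gamma'}{1-z'\psi}\Big\rangle=\frac1{z+z'}\int_W\gamma\gamma' .
\end{equation}
From now on $\psi$ is the cotangent class. For all targets in this paper, the localization formulas below show that correlators of insertions $\gamma_i/(1-z_i\psi)$ are rational functions of the $z_i$. A \emph{winding insertion} is an expression $\gamma/(1-z\psi)$ with $z$ a non-zero constant. Its correlators are the values of these rational functions.

\begin{definition}
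Let $t=\sum_k t_k\psi^k$ be the formal descendent variable, and let $\varphi$ be a formal combination of winding insertions. Put
\[
Z_W(t;\varphi)=\exp\sum_{g,d,n}\frac{\hbar^{2g-2}Q^d}{n!}\big\langle t+\varphi,\dots,t+\varphi\big\rangle_{g,d}.
\]
The unstable terms \eqref{eq:unstable} are kept if and only if they contain a winding insertion, and the terms with $n=d=0$ are omitted.
\end{definition}

Thus $Z_W(t;0)$ is the total descendent potential, up to a constant factor. For a class $D$, the substitution $t\mapsto t+\I\hbar D$ in $\log Z_W$ converges $\hbar$-adically. We put $q=e^{\I\hbar}$ and $[x]_q=q^{x/2}-q^{-x/2}$.

Let $v$ be an isolated fixed point with cyclically ordered tangent weights $w_1,w_2,w_3$ of sum zero, and let $[v]$ be its class. Put $f_a=w_{a+1}/w_a$ and
\begin{equation}\label{eq:phi}
\varphi_{a,k}=-\I\hbar\,\frac{\prod_{m=1}^{k-1}(kf_a+m)}{(k-1)!}\,\frac{[v]}{w_a(w_a-k\psi)} .
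\end{equation}
We use the three-partition Hodge integral formula \cite[(1.3)]{LLLZ}. Its right hand side is identified with the topological vertex by \cite{MOOP}. In our notation it states that
\begin{equation}\label{eq:vertex}
Z_{\C^3}\Big(0;\sum_{a,k}p^a_k\varphi_{a,k}\Big)=\sum_{\nu^1,\nu^2,\nu^3}\mathcal W_{\vec\nu}\ \prod_{a=1}^3q^{f_a\kappa(\nu^a)/2}s_{\nu^a}(p^a),
\end{equation}
where
\[
\mathcal W_{\vec\nu}=q^{\kappa(\nu^2)/4+\kappa(\nu^3)/2}\,\mathsf H(\nu^2)\sum_\eta s_{\nu^1/\eta}(q^{(\nu^2)^t+\rho})\,s_{(\nu^3)^t/\eta}(q^{\nu^2+\rho}).
\]
Here $\kappa(\nu)$ is twice the sum of the contents, $\mathsf H(\nu)=\prod_h[h]_q^{-1}$ is a product over the hook lengths, and $\rho=(-\frac12,-\frac32,\dots)$.

\subsection{Toric chains}
Let $u$ be a generic parameter, and put $u_l=u+l$. The \emph{chain} $U$ is the product of $\C$ and the toric surface containing a chain of $N-1$ curves of self-intersection $-2$. Its fixed points $v_1,\dots,v_N$ have weights
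\[
(w_1,w_2,w_3)=(-u_{l-1},\,-1,\,u_l)\quad\text{at }v_l .
\]
We call these directions left, vertical and right. The curve $C_l$ joins $v_l$ to $v_{l+1}$ and has Novikov variable $Q_l$. The curves $C_0$ and $C_N$ at the two ends are non-compact. Let $D_l$ be the class of $C_l\times\C$.

There are $N+2$ non-compact legs. Leg $0$ is the left one at $v_1$, leg $\ell$ is the vertical one at $v_\ell$ for $1\le \ell\le N$, and leg $N+1$ is the right one at $v_N$. Let $Z_U(t;p)$ be the potential with the insertions \eqref{eq:phi} on leg $\ell$ coupled to variables $p^\ell_k$.

In virtual localization \cite{GP}, a degree $k$ cover of $C_l$ contributes
\[
\hbar^2Q_l^k\,\frac{(-1)^{k-1}k^{2k-1}}{k!^2\,u_l^{2k}}\prod_{m=1}^{2k-1}\Big(1-u_l+\frac{mu_l}k\Big)\cdot\frac{[v_l]}{u_l/k-\psi}\otimes\frac{[v_{l+1}]}{-u_l/k-\psi}.
\]
This equals $(-1)^{k-1}kQ_l^k\,\varphi_{3,k}\otimes\varphi_{1,k}$. Hence
\begin{equation}\label{eq:glue}
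Z_U(t;p)=\exp\Big(\sum_{l=1}^{N-1}\sum_k(-1)^{k-1}kQ_l^k\,\partial_{r^l_k}\partial_{\bar r^l_k}\Big)\prod_{l=1}^NZ_{\C^3}(t|_{v_l};\bar r^{\,l-1},p^l,r^l),
\end{equation}
where $\bar r^{\,0}=p^0$, $r^N=p^{N+1}$, and the other $r^l,\bar r^{\,l}$ are set to zero at the end.

For $n=(n_0,\dots,n_{N+1})$ of total charge zero, put $\beta_l=-(n_0+\dots+n_l)$ and
\[
\tau_U(n;p)=\prod_{l=1}^{N-1}Q_l^{\beta_l^2/2}\cdot Z_U\Big(t+\I\hbar\sum_{l=0}^N\beta_lD_l;\,p\Big).
\]

\begin{proposition}\label{prop:chain}
For every $t$, the function $\tau_U$ satisfies \eqref{eq:KP}.
\end{proposition}

For $t=0$ this is the fermionic property of the vertex predicted in \cite{ADKMV}; see \cite{Tak,WYZ1,Flux}. We need it with descendents and with exact signs, so we give a proof.

\begin{proof}
\emph{Step 1: one vertex, $t=0$.} In this step we number the legs $1,2,3$. The claim is
\begin{equation}\label{eq:three}
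\Omega_1+(-1)^{\delta_2}\Omega_2+(-1)^{\delta_1}\Omega_3=0 .
\end{equation}
Encode a partition $\nu$ and a charge $n$ by the set $I=\{\nu_i-i+\frac12+n\}_{i\ge1}$. Put
\[
|I|=|\nu|+\tfrac{n^2}2,\qquad \mathsf f(I)=\tfrac{\kappa(\nu)}2+n|\nu|+\tfrac{n^3}6-\tfrac n{24},\qquad \pi_k(I)=\sum_{x\in I}q^{kx}\quad(k\neq0),
\]
where the tail of $\pi_k$ is summed as a geometric series. Adding an element $x$ to $I$ increases $|I|$ by $x$ and $\mathsf f(I)$ by $x^2/2$. Define
\begin{multline*}
B(n;p)=\sum_{I\text{ of charge }n_2}s_I(p^2)\,\mathsf H(I)\,q^{(n_1-n_3)|I|/2}\\
\times\exp\sum_k\frac{-p^1_k\pi_{-k}(I)+(-1)^{k-1}p^3_k\,(\pi_k(I)+p^1_k)}k .
\end{multline*}

We first compare $\tau_U$ with $B$. The primary variable is shifted by $\I\hbar\sigma$, where $\sigma=n_1w_2-n_2w_1$. We have
\[
\sigma/w_a=f_an_a-n_{a+1},\qquad \sigma^2/(w_1w_2w_3)=-\sum_a n_a^2/w_a.
\]
By the string equation, the shift multiplies $p^a_k$ by $q^{k\sigma/w_a}$. It also multiplies the potential by $q$ to the power
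\[
-\frac{\sigma^3}{6w_1w_2w_3}-\sum_a\frac{\sigma}{24w_a}=\sum_af_a\Big(\frac{n_a^3}6-\frac{n_a}{24}\Big)+\frac{n_2^3}{12}+\frac{n_3^3}6+\frac{(n_1-n_3)n_2^2}4 .
\]
Now apply the skew Cauchy identities to \eqref{eq:vertex}. They show that the coefficient of $\prod_a s_{I_a}(p^a)$ in $\tau_U$ is the one in $B$ multiplied by
\[
q^{f_1\mathsf f(I_1)+(f_2+1/2)\mathsf f(I_2)+(f_3+1)\mathsf f(I_3)}
\]
and by a character of $n$. In the Schur basis, $\Omega_a$ moves one element from one set to the other. These factors therefore do not affect \eqref{eq:three}, and it is enough to treat $B$.

Fix $I,I'$ of charges $n_2,n_2'$. Take the coefficient of $s_I(p^2)s_{I'}(p'^2)$ in \eqref{eq:three}, and divide it by the summands of $I$ and $I'$ in the formula for $B$, read at the charges $n$ and $n'$. Call the three resulting terms $\omega_1,\omega_2,\omega_3$. Consider
\[
\Phi(z)=z^{\frac{\delta_1-\delta_3}2}\,e^{\sum_k\left((p^1_k-p'^1_k)z^k+(p^3_k-p'^3_k)(-z)^{-k}\right)/k}\;
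\frac{\prod_{x\in I'}\big((zq^x)^{1/2}-(zq^x)^{-1/2}\big)}{\prod_{x\in I}\big((zq^x)^{1/2}-(zq^x)^{-1/2}\big)} .
\]
After cancelling common factors, each coefficient of $\Phi$ in $p,p'$ is a rational function of $z$, because $\delta_1+\delta_2+\delta_3=2$. The constant term of its expansion at $z=\infty$ is $\omega_1$. The constant term at $z=0$ is $-(-1)^{\delta_1}\omega_3$, as one sees by using $-1/z$ as the variable in $\Omega_3$.

The remaining poles are at $z=q^{-x}$ with $x\in I\setminus I'$. The term of $\omega_2$ that moves $x$ carries the fermionic sign $(-1)^e$, where $e$ is the total number of elements greater than $x$ in $I$ and in $I'$. For large $M$, the hook formula reads
\[
\mathsf H(I)=\prod_{x>x'}[x-x']_q\Big/\prod_x[x+M-\tfrac12]_q!\,,
\]
with products over the elements of $I$ greater than $-M$. It gives
\[
(-1)^e\,\frac{\mathsf H(I\setminus x)\,\mathsf H(I'\cup x)}{\mathsf H(I)\,\mathsf H(I')}=\frac{\prod_{x'\in I'}[x-x']_q}{\prod_{x'\in I\setminus x}[x-x']_q}.
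\]
So the residues of $\Phi\,dz/z$ at these poles add up to $-(-1)^{\delta_2}\omega_2$. The residue theorem now gives \eqref{eq:three}.

\emph{Step 2: descendents.} Fix the coefficient of a monomial in $p,p'$ on the left side of \eqref{eq:three}. Take its $m$-th derivative at $t=0$ in the directions $[v]/(1-z_i\psi)$, $i=1,\dots,m$. At each order in $\hbar$, the result is a rational function of $z_1,\dots,z_m$, whose denominators are products of factors $z_i+k/w_a$.

By step 1, \eqref{eq:three} holds at $t=0$ after translating $p^1$ and $p'^1$ by the same $\tilde p$. This translation is the substitution $t=\sum_k\tilde p_k\varphi_{1,k}$, up to the exponential of the unstable terms that involve only $\tilde p$ and $\sigma$. Those terms are affine in $\sigma$. In \eqref{eq:three} they therefore give a common factor, which depends only on $n+n'$.

The prefactors in \eqref{eq:phi} are non-zero. Hence our rational function vanishes at all the points $z_i=k_i/w_1$ with $k_i\in\Z_{>0}$. These points are Zariski dense, so it vanishes identically.

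\emph{Step 3: gluing.} Fix $n,n'$ and a vertex $v_l$. Assign charges to the compact edges so that they are conserved at all vertices other than $v_l$. Apply \eqref{eq:three} at $v_l$, normalized so that the right term has the sign $+$. Multiply by the other vertices and by the weights $Q_m^{\beta_m^2/2}$, glue both tensor factors by \eqref{eq:glue}, and sum over $l$. The terms on the non-compact legs give the left side of \eqref{eq:KP}.

It remains to cancel the two terms on a compact edge $C_l$. Let $\delta$ be the charge difference in the right term at $v_l$. For the pairing in \eqref{eq:glue}, the adjoint of $r_k$ is $-k(-Q_l)^k\partial_{\bar r_k}$, and the adjoint of $\partial_{r_k}$ is $-(-Q_l)^{-k}\bar r_k/k$. Substitute $z\mapsto-1/(Q_lz)$. This shows that the right $\Omega$ at $v_l$ equals $(-Q_l)^{1-\delta}$ times the left $\Omega$ at $v_{l+1}$. The edge weights of the two terms have ratio $Q_l^{\delta-1}$, and the second term comes with the sign $(-1)^\delta$. So they cancel.
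\end{proof}

\subsection{The $\cA$-insertions and their residues}
Let $1_l=[v_l]/(u_{l-1}u_l)$ be the idempotent at $v_l$. For $\operatorname{Re}x>0$ and $u$ near $1$, define
\[
\cA_l(x)=-\I\hbar\,u_{l-1}\,\frac{\Gamma(u_lx+1)}{\Gamma(x+1)\,\Gamma(u_{l-1}x+1)}\,\frac{1_l}{1+x\psi}.
\]
This interpolates the insertions \eqref{eq:phi} at $v_l$:
\begin{equation}\label{eq:interp}
\varphi_{1,k}=\cA_l(k/u_{l-1})/u_{l-1},\qquad \varphi_{2,k}=(-1)^{k-1}\cA_l(k).
\end{equation}
The next lemma is the analogue of the residue formula for the $\cA$-operators in \cite[\S4]{KLPS}. It is also a form of Givental's recursion relation \cite{Giv}.

\begin{lemma}\label{lem:res}
Consider a correlator of $\cA$-insertions and ordinary descendents. As a function of the argument of $\cA_l(x)$, its only poles with $\operatorname{Re}x>0$ are simple poles at $\xi=d/u_l$, $d\in\Z_{>0}$. There are none if $l=N$. The residue at $\xi$ is obtained by replacing $\cA_l(x)$ with
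\[
Q_l^d\,\frac{\sin\pi\xi}{\pi u_l}\,\cA_{l+1}(\xi).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:glue}, stable vertices are polynomial in $x$, apart from the Gamma factors. A pole with $\operatorname{Re}x>0$ can only come from the unstable term that pairs $\cA_l(x)$ with the insertion $\varphi_{3,d}$ of a cover of $C_l$. By the reflection formula for $\Gamma$, this term has residue $(-1)^{d-1}\sin(\pi\xi)/(\pi d)$. Multiply it by the edge factor $(-1)^{d-1}dQ_l^d$ and by the insertion $\cA_{l+1}(\xi)/u_l$ at the other end of the edge.
\end{proof}

\section{Integrability}\label{sec:int}

Let $S$ be the minimal resolution of $\C^2/\mathsf G$, with $\mathsf G\subset SL_2(\C)$ of type $D$ or $E$. The Dynkin diagram has a central node $c$ and three arms, with nodes $(j,1),\dots,(j,a_j-1)$ counted from the centre. Here $(a_1,a_2,a_3)$ is $(2,2,n-2)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. A node $\gamma$ gives a simple root $\alpha_\gamma$, a curve $E_\gamma$ and a Novikov variable $Q_\gamma$.

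The surface $S$ is also the minimal resolution of $T^*\PP^1/(\mathsf G/\{\pm1\})$. Let $T=\C^*$ scale the cotangent fibres with weight $1$ and the second factor of $X=S\times\C$ with weight $-1$. By homogeneity we may set the equivariant parameter to $1$.

The fixed locus consists of $E_c$ and one further point $v_{j,l}$ on each $E_{j,l}$, with weights $(-l,-1,l+1)$. The quotient has singularities $\C^2/\Z_{a_j}$, on which $T$ acts linearly. So the neighbourhood of each arm is toric. The total space of the normal bundle of $E_c$ in $X$ is $Y=T^*\PP^1\times\C$.

For $p=\sum p^\gamma\alpha_\gamma\in\h$, put $[p]=\sum p^\gamma[E_\gamma\times\C]\in H_T^*(X)$ and $\tilde p=[p]-p^c$. Let $[x]\in H^*_T(Y)$ be the class of a point of $E_c$, so that $[x]^2=0$. Then
\begin{equation}\label{eq:restr}
\tilde p|_Y=(p,\alpha_c)\,[x],\qquad \tilde p|_{v_{j,l}}=\sum_{m\le l}m\,(p,\alpha_{j,m}).
\end{equation}
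Put $M_{j,l}=\prod_{m\le l}Q_{j,m}^m$. Let $\mathsf c_k$ be the localized class with restrictions
\[
\mathsf c_k|_{E_c}=1,\qquad \mathsf c_k|_{v_{j,l}}=\big((-1)^lM_{j,l}\big)^k\binom{(l+1)k}{k}.
\]
For $p=(p_1,p_2,\dots)$ with $p_k\in\h$, and for $\beta=\sum\beta_\gamma\alpha_\gamma\in L$, define
\[
\varphi(p)=\I\hbar\sum_{k\ge1}\frac{\mathsf c_k\,\tilde p_k}{1+k\psi},\qquad
\mathsf w(\beta)=\prod_\gamma\I^{\beta_\gamma^2}Q_\gamma^{\beta_\gamma^2/2}\,\prod_{j,l}M_{j,l}^{(\beta_{j,l}-\beta_{j,l+1})^2/2},
\]
with $\beta_{j,a_j}=0$.

Finally we fix the cocycle. Put $\varepsilon(\alpha_\gamma,\alpha_{\gamma'})=-1$ if $\gamma=\gamma'$, or if $\gamma$ and $\gamma'$ are adjacent and $\gamma$ is at odd distance from $c$. Put $\varepsilon(\alpha_\gamma,\alpha_{\gamma'})=1$ otherwise.

\begin{theorem}[Kac--Wakimoto integrability]\label{thm:main}
The correlators of the winding insertions in $\varphi(p)$ are well defined. For every value of the formal descendent variable $t$, the function
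\[
\tau(\beta;p)=\mathsf w(\beta)\,Z_X\big(t+\I\hbar[\beta];\,\varphi(p)\big)
\]
is a tau function of the homogeneous Kac--Wakimoto hierarchy of the type of $\mathsf G$.
\end{theorem}

\begin{remark}
The classes $\tilde p$ span a complement to the unit class, and a rational function is determined by its values at the negative integers. So the flows of the hierarchy determine the derivatives of $Z_X$ along all descendents of these classes. The descendents of the unit are not flows of \eqref{eq:KW}. They enter through $t$, and the theorem says that they are symmetries of the hierarchy. We make no claim about torus actions that do not preserve the volume form.
\end{remark}

Let $R$ be an algebraically closed field containing the power series over $\C((\hbar))$ in $t$ and in the $Q_\gamma^{1/2}$ with $\gamma\ne(j,1)$. We treat the arms, the centre and the gluing in turn.

Let $U_j$ be the chain with $N=a_j-1$ and $Q_l=Q_{j,l+1}$. At $u=1$ it is a neighbourhood of the points $v_{j,l}$, and its leg $0$ runs along $E_{j,1}$. Write $Z_j(t;\varphi(p))$ for its potential at $u=1$. Put
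\[
y_0=-Q_{j,1},\qquad y_l=(-1)^{l+1}M_{j,l}\quad(1\le l\le N).
\]

\begin{lemma}\label{lem:arm}
\leavevmode
\begin{enumerate}
\item Substitute $p^\ell_k=y_\ell^kP^\ell_k$ for $\ell\le N$, and $p^{N+1}=0$, into $Z_{U_j}(t;p)$. As $u\to1$, the result tends to $Z_j(t;\varphi(p))$, where now $(p_k,\alpha_{j,l})=P^l_k-P^{l-1}_k$.
\item Let $\mathfrak{sl}_{a_j}\subset\mathfrak g$ be the subalgebra of the $j$-th arm. There is an element $\sX_j\in\lambda\,\mathfrak{sl}_{a_j}[[\lambda]]$, whose $k$-th coefficient is $Q_{j,1}^k$ times an element defined over $R$, such that for $\beta$ in the root lattice of the arm
\[
\langle0|e^{\sX_j}|\beta;p\rangle=\mathsf w(\beta)\,Z_j(t+\I\hbar[\beta];\varphi(p))\big/Z_j(t;0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed locus at $u=1$ is compact, so the descendent invariants of $U_j$ are regular at $u=1$. They are the Taylor coefficients of the rational functions that define correlators of $\cA$-insertions. Hence these functions have no pole along the divisor $u=1$.

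Fix $k$ and put $\xi_l=k(l+1)/u_l$. By lemma~\ref{lem:res}, the only pole of $\cA_l(x)$ through the point $(x,u)=(k,1)$ is $x=\xi_l$. Its residue is $\rho_l\cA_{l+1}(\xi_l)$, where $\rho_l=O(u-1)$ and $\rho_N=0$. Put $\theta_l=(-Q_l^{l+1})^k$ for $l<N$. As $u\to1$,
\begin{equation}\label{eq:limits}
\frac{\rho_l}{k-\xi_l}\to-\frac{\theta_l}{l+1},\qquad\frac{\rho_l}{\xi_{l-1}-\xi_l}\to\frac{l\,\theta_l}{l+1}.
\end{equation}
Remove the pole by setting
\[
\cR_l(x)=\cA_l(x)-\frac{\rho_l}{x-\xi_l}\,\cA_{l+1}(\xi_l).
\]
By \eqref{eq:limits}, $\cA_{l+1}(\xi_l)$ is a combination of the $\cR_m(\xi_{m-1})$, $m>l$, with coefficients regular at $u=1$.

We claim that a correlator of $\cR$-insertions, with possibly different values of $k$, is holomorphic at the point considered, and that it restricts on $u=1$ to the correlator of the corresponding $\cA$-insertions. We use descending induction on the sum of the indices $l$. The difference of the two correlators is a combination of correlators with larger indices, with coefficients that vanish along $u=1$. So the correlator of the $\cR$-insertions has no pole along $u=1$, and it has the stated restriction. By construction it has no other polar divisor through the point. This proves the claim. In particular, the correlators of $\cA_l(x)$ at $u=1$ are regular at $x=k$.

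Let $\mathsf a_l=-\I\hbar\binom{(l+1)k}k1_l/(1+k\psi)$, regarded as an insertion at $u=1$. Then \eqref{eq:limits} gives
\[
\frac{\cA_l(\xi_{l-1})}{l}\to\sum_{m\ge l}\theta_l\cdots\theta_{m-1}\mathsf a_m,\qquad
\cA_l(k)\to l\,\mathsf a_l-\sum_{m>l}\theta_l\cdots\theta_{m-1}\mathsf a_m .
\]
By \eqref{eq:interp}, the total insertion of winding $k$ therefore tends to
\[
\sum_l\big((-1)^lM_{j,l}\big)^k\,(P^0_k+\dots+P^{l-1}_k-lP^l_k)\,\mathsf a_l .
\]
The last bracket equals $-\sum_{m\le l}m(P_k^m-P_k^{m-1})$. By \eqref{eq:restr}, the sum is the $k$-th term of $\varphi(p)$.

(2) At $u=1$ we have $\sum_lu_lD_l=0$. This relation corresponds to the charge vector $\varpi=(-1,\dots,-1,a_j)$. Hence, in the limit,
\[
\tau_U(n+k\varpi)=\tau_U(n)\prod_{l=1}^{N-1}Q_l^{ku_l\beta_l+k^2u_l^2/2}.
\]
Take $n,n'$ with last charge zero, and let $k\ge0$. Apply proposition~\ref{prop:chain} to the pair $(n-k\varpi,n')$ at $p^{N+1}=p'^{N+1}=0$. The term $\Omega_{N+1}$ vanishes, since it involves only negative powers of $z$. Up to a common factor, the other terms tend to
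\[
\sum_{\ell=0}^N(-1)^{\delta_{\ell+1}+\dots+\delta_N}\,y_\ell^k\,\Omega^{(k)}_\ell=0 .
\]
After rescaling each component $\ell$ by $y_\ell$, lemma~\ref{lem:Sato}(1) applies. We restrict to traceless $P$ and keep the traceless part of $\sX$. Every $y_\ell$ is proportional to $Q_{j,1}$, which gives the stated dependence on this variable.

It remains to compare the normalizations. The root $\alpha_{j,l}$ corresponds to $e_l-e_{l-1}$, so $n_0=-\beta_{j,1}$ and $n_l=\beta_{j,l}-\beta_{j,l+1}$. The edge weights and the factors $y_\ell^{n_\ell^2/2}$ multiply to $\mathsf w(\beta)$ times the sign $\prod_{l\text{ even}}(-1)^{\beta_{j,l}\beta_{j,l+1}}$. On simple roots, the fermionic cocycle is $-1$ exactly on the pairs $(\alpha_{j,l},\alpha_{j,l})$ and $(\alpha_{j,l},\alpha_{j,l+1})$. Absorbing the above sign into $e^\beta$ reverses the second kind of pair for even $l$. This gives our cocycle $\varepsilon$.
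\end{proof}

For the centre, let $Z_Y(t;r,s)$ be the potential of $Y$ with winding insertion
\[
-\I\hbar\sum_{k\ge1}\Big(\frac{r_k[x]}{1-k\psi}+\frac{s_k[x]}{1+k\psi}\Big).
\]
The stable correlators of $Y$ are polynomial in the $z_i$. The unstable two-point terms of these insertions vanish, because $[x]^2=0$.

\begin{lemma}\label{lem:centre}
Let $\mathfrak{sl}_2\subset\mathfrak g$ be the subalgebra of $\alpha_c$. There is an operator $g=e^{\sX_-}h\,e^{\sX_+}$, with $h\in SL_2(R)$ and $\sX_\pm\in\lambda^{\pm1}\mathfrak{sl}_2(R)[[\lambda^{\pm1}]]$, that has the following property. Put $\beta^\circ=\beta-\beta_c\alpha_c$. The component of $g|\beta;p\rangle$ over $e^{\beta^\circ}$ is
\[
\chi(\beta)\,\I^{\beta_c^2}Q_c^{\beta_c^2/2}\,Z_Y(t+\I\hbar[\beta];r,s)\,|\beta^\circ;p\rangle .
\]
Here $r_k$ is the operator $-\alpha_c(-k)$, $s_k=-(p_k,\alpha_c)$, and $\chi$ is a non-zero multiple of a character of $L$.
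\end{lemma}

\begin{proof}
Take the chain with $N=2$ and $Q_1=Q_c$, and let $u\to-1$. Then $u_1\to0$ and $U$ becomes $Y$. Lift $t|_Y$ to classes that are regular at $u=-1$.

As in lemma~\ref{lem:arm}, a stable correlator has no pole along $u_1=0$. Its other denominators are the factors $d\pm u_1z$. So it tends to the correlator of $Y$. Both $[v_1]$ and $[v_2]$ tend to $[x]$. The prefactors $\prod(kf_a+m)/(k-1)!$ on the legs $0,1,2,3$ tend to $(-1)^{k-1}$, $1$, $(-1)^{k-1}$, $1$.

An unstable two-point term between two legs contains the factor $w_1w_2w_3/(z+z')$, whose numerator tends to zero. It survives only at the pole $z+z'=0$. This happens for equal windings $k$ on the legs $0,1$ or on the legs $2,3$, and in both cases the ratio tends to $-1/k$. Therefore
\begin{equation}\label{eq:contact}
Z_U(t;p)\to\exp\Big(\sum_k\frac{(-1)^{k-1}}k\,(p^0_kp^1_k+p^2_kp^3_k)\Big)\,Z_Y(t;r,s),
\end{equation}
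with $r_k=(-1)^{k-1}p^0_k+p^3_k$ and $s_k=p^1_k+(-1)^{k-1}p^2_k$.

In the limit $D_0=D_2$, so $\tau_U$ is periodic under $\varpi=(1,-1,-1,1)$. Apply proposition~\ref{prop:chain} to $(n-k\varpi,n')$ for any $k\in\Z$. We get equation \eqref{eq:KP} with its four terms replaced by
\[
(-1)^k\Omega_0^{(-k)},\qquad\Omega_1^{(k)},\qquad(-1)^k\Omega_2^{(k)},\qquad\Omega_3^{(-k)} .
\]
Rescale the components $0$ and $2$ by $-1$ to remove the signs $(-1)^k$, and call the result $\tau'$. Define $G\colon V_{\Z^2}\to\overline V_{\Z^2}$ by
\[
\langle m;\bar P|G|n;P\rangle=\I^{m_1^2+m_2^2}\,\tau'(-m_1,n_1,n_2,-m_2;\,-\bar P^1,P^1,P^2,-\bar P^2).
\]
The power of $\I$ multiplies $\Omega_0$ and $\Omega_3$ by $(-1)^{\delta_0-1}$ and $(-1)^{\delta_3-1}$, relative to the other terms. In terms of the matrix elements of $G$, our equations thus read
\[
(-1)^{\delta_2}\Omega_1^{(k)}+\Omega_2^{(k)}=(-1)^{\delta_3}\Omega_0^{(-k)}+\Omega_3^{(-k)} .
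\]
By \eqref{eq:Gamma}, the two sides are the coefficients of $\lambda^{k-1}$ in $(G\otimes G)\Theta(\lambda)$ and in $\Theta(\lambda)(G\otimes G)$. So lemma~\ref{lem:Sato}(2) applies. Let $g$ be the $\mathfrak{sl}_2$-part of $G$. For traceless $P$ and $\bar P$, the matrix elements of $g$ and $G$ differ only by a constant and a character of the total charge.

Put $b=\sum_j\beta_{j,1}$. Then $[\beta]|_Y=bD_0+\beta_cD_1$, which corresponds to $m=(b,0)$ and $n=(b-\beta_c,\beta_c)$. Let $\alpha=e_2-e_1$. For these charges, \eqref{eq:contact} becomes
\begin{equation}\label{eq:kernel}
\langle m;\bar P|G|n;P\rangle=(-1)^b\,\I^{\beta_c^2}Q_c^{\beta_c^2/2}\,e^{\sum(\bar P_k,P_k)/k}\,Z_Y\big(t+\I\hbar[\beta];-(\bar P,\alpha),-(P,\alpha)\big).
\end{equation}
We have
\[
(\alpha_c,\beta)=2\beta_c-b=(\alpha,n),\qquad\varepsilon(\alpha_c,\beta)=(-1)^{\beta_c}=\varepsilon(\alpha,n).
\]
So for fixed $\beta^\circ$ the correspondence $e^\beta\leftrightarrow e^n$ intertwines the two actions of $\widehat{\mathfrak{sl}}_2$. The oscillators orthogonal to $\alpha_c$ commute with $g$, and they only complete the exponential in \eqref{eq:kernel} to the full pairing on $\h$. Finally, $\alpha_c(-k)$ acts on $\langle\beta^\circ;\bar p|$ as multiplication by $(\bar p_k,\alpha_c)$. This gives the statement.
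\end{proof}

\begin{lemma}\label{lem:loc}
Let $\nabla_k$ be the derivative with respect to $p_k$ in the direction $\alpha_c$. The potential $Z_X(t;\varphi(p))$ is well defined, and
\[
Z_X(t;\varphi(p))=\exp\Big(-\sum_kk\,\partial_{r_k}\nabla_k\Big)\,Z_Y(t;r,s)\prod_{j=1}^3Z_j(t;\varphi(p))\ \Big|_{r=0,\ s_k=-(p_k,\alpha_c)} .
\]
\end{lemma}

\begin{proof}
A $T$-fixed stable map lands in the exceptional locus. Its components that cover $E_{j,1}$ are totally ramified over $x_j=E_c\cap E_{j,1}$. Cut the domain at these ramification points. Smoothing a node there has positive weight. By the normalization sequence, the contribution of a fixed locus splits into a central factor and arm factors, as in \cite{GP}.

The central factor is an integral over stable maps to $E_c$, with one marked point constrained to $x_j$ for each cover of $E_{j,1}$. It is an invariant of $Y$, with an insertion $[x]/(1/k-\psi)$ for each cover of degree $k$. The conventions \eqref{eq:unstable} account for a free end, for an end with a marked point, and for two covers meeting at $x_j$. The last case gives zero on both sides, since $T_{x_j}X$ has a zero weight.

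An arm factor depends only on the formal neighbourhood of the arm, where a second torus $\C^*$ acts. Localize further with respect to this torus. The arm factor is then the limit $u\to1$ of the graph sum for $U_j$, with the covers of $E_{j,1}$ attached to leg $0$ by the edge rule of \eqref{eq:glue}. In this rule the insertion at $x_j$ tends to $-\I\hbar[x]/(1-k\psi)$, which is the one coupled to $r_k$. So the gluing operator is
\[
\exp\sum_{j,k}(-1)^{k-1}kQ_{j,1}^k\,\partial_{r_k}\partial_{p^{0}_k},
\]
where $p^0$ belongs to the $j$-th arm. We have $p^0_k=(-Q_{j,1})^kP^0_k$ and $(\alpha_c,\alpha_{j,1})=-1$. By lemma~\ref{lem:arm}(1), this is the operator in the statement.

We have proved the formula for ordinary descendents. Hence it holds as an identity of rational functions for winding insertions with generic $z$. For classes whose restriction to $Y$ is a multiple of $[x]$, the right side is regular at $z=-k$. For the arms this was shown in lemma~\ref{lem:arm}, and for $Y$ it follows from $[x]^2=0$. We may therefore insert $\varphi(p)$. By \eqref{eq:restr}, its restriction to $Y$ is the insertion coupled to $s_k=-(p_k,\alpha_c)$.
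\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The elements $\sX_1,\sX_2,\sX_3$ commute. Consider the form
\[
\tau_0=\langle0|\,e^{\sX_1+\sX_2+\sX_3}\,g .
\]
On vectors of degree $m$, the form $\langle0|e^{\sum \sX_j}$ is homogeneous of degree $m$ in the three variables $Q_{j,1}$. So $\tau_0$ is well defined over $R[[Q_{1,1},Q_{2,1},Q_{3,1}]]$. The Casimir operator $\mathsf K$ preserves the degree, commutes with $\widehat{\mathfrak g}$, and is killed by the covacuum. Hence $(\tau_0\otimes\tau_0)\mathsf K=0$, and $\tau_0$ satisfies \eqref{eq:KW}.

It remains to compute $\tau_0(\beta;p)$. The form $\langle0|e^{\sum \sX_j}$ vanishes on the sectors with a non-zero coefficient of $\alpha_c$. So only the component of $g|\beta;p\rangle$ over $e^{\beta^\circ}$ contributes, and it is given by lemma~\ref{lem:centre}. On $|\beta^\circ;p\rangle$ the operator $\alpha_c(-k)$ acts as $k\nabla_k$. The value of $\langle0|e^{\sum \sX_j}$ on this vector is the product of the three functions in lemma~\ref{lem:arm}(2). Note that $[\alpha_c]$ restricts to zero at every $v_{j,l}$.

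Now apply lemma~\ref{lem:loc}, with $t$ replaced by $t+\I\hbar[\beta]$. It gives
\[
\tau_0(\beta;p)=\frac{\chi(\beta)}{\prod_jZ_j(t;0)}\,\mathsf w(\beta)\,Z_X\big(t+\I\hbar[\beta];\varphi(p)\big).
\]
Thus $\tau$ and $\tau_0$ differ by a constant and a character, and $\tau$ satisfies \eqref{eq:KW}.
\end{proof}

\section{Computations for the lowest equations}\label{sec:low}

In this section $p=p'=0$, and we write $\tau(\beta)=\mathsf w(\beta)Z_X(t+\I\hbar[\beta];0)$.

\subsection{The difference equations}
The lowest non-trivial equations involve no winding insertions. They are identities for the total descendent potential itself.

\begin{corollary}\label{cor:diff}
Let $\beta,v\in L$ with $(v,v)=4$. Then
\[
\tau(\beta+v)\,\tau(\beta)+\sum_{\{\gamma,\gamma'\}}\varepsilon(\gamma,v)\,\tau(\beta+\gamma)\,\tau(\beta+\gamma')=0,
\]
where the sum is over the unordered pairs of roots with $\gamma+\gamma'=v$.
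\end{corollary}

\begin{proof}
Apply \eqref{eq:KW} to the pair $(\beta+v,\beta)$. The first term is $2\tau(\beta+v)\tau(\beta)$. A root $\gamma$ contributes only if $(\gamma,v)\geq2$. By the Cauchy--Schwarz inequality this means $(\gamma,v)=2$, that is, $\gamma'=v-\gamma$ is a root. The roots $\gamma$ and $\gamma'$ contribute equally, because $\varepsilon(v,v)=1$.
\end{proof}

The equation has $5$, $6$ and $8$ terms in types $E_6$, $E_7$ and $E_8$. In type $D_n$ it has $4$ or $n$ terms, depending on $v$.

For $D_4$, the choice $\beta=0$, $v=\alpha_1+\alpha_2$ gives \eqref{eq:D4}. As a check, put $t=0$ and let $\hbar\to0$. The quantum part of the genus zero potential is $-\sum_{\alpha>0}\mathrm{Li}_3(Q^\alpha)$; compare \cite{BG}. Write $Q^{e_i\pm e_j}=x_ix_j^{\pm1}$ and $\zeta_i=x_i+x_i^{-1}$. Then \eqref{eq:D4} reduces to the elementary identity
\[
\sum_{i=1}^4\ \prod_{j\ne i}\frac1{\zeta_i-\zeta_j}=0 .
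\]

\subsection{The Toda equation}
The next equation is the counterpart of the Toda equation for $\PP^1$. Let $\partial_\alpha$ be the derivative with respect to $p_1$ in the direction $\alpha$. It inserts $\I\hbar\,\mathsf c_1\tilde\alpha/(1+\psi)$.

\begin{corollary}
For every root $\alpha$,
\[
\partial_\alpha^2\log Z_X=-\sum_{\gamma\in\Delta_+}(\alpha,\gamma)^2\,\mathsf w(\gamma)^2\,\frac{Z_X(t+\I\hbar[\gamma];0)\,Z_X(t-\I\hbar[\gamma];0)}{Z_X(t;0)^2}.
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:KW} to the pair $(\alpha,-\alpha)$. The first term is $4\tau(\alpha)\tau(-\alpha)$. The root $\alpha$ contributes $\tau(0)^2\,\partial_\alpha^2\log\tau(0)$. A root $\gamma'$ with $(\gamma',\alpha)=1$ contributes $\tau(\gamma)\tau(-\gamma)$, where $\gamma=\alpha-\gamma'$ again runs over the roots with $(\gamma,\alpha)=1$. The other roots contribute nothing.
\end{proof}

\end{document}
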